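\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aaaa}{\mathfrak{A}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title[An elementary proof of the $t$-intersection theorem]{An elementary proof of the almost complete $t$-intersection theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\eta>0$, $n>(1+\eta)t$ and $n\ge n_0(\eta)$, Kupavskii found the maximum size of a $t$-intersecting family of permutations of $[n]$ and proved stability with the optimal constant $1-1/e$. We give a short, self-contained proof of his theorem that treats all these values of $t$ at once. A computation of three moments replaces the spread lemma, and a single greedy decomposition replaces the successive approximations and the peeling procedure. No hypercontractivity or representation theory is used.
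\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ be the family of $k$-element subsets of a set $X$. A family of sets is {\it $t$-intersecting} if $|A\cap B|\ge t$ for all its members $A,B$, distinct or not. Erd\H os, Ko and Rado \cite{EKR} proved that, when $n$ is large in terms of $k$, a largest $t$-intersecting family in $\binom{[n]}k$ is obtained by prescribing $t$ elements. For smaller $n$ it may be better to ask for at least $t+i$ elements out of a prescribed set of size $t+2i$. Ahlswede and Khachatrian \cite{AK} showed that one of these constructions is always optimal.

The corresponding question for the set $\Sigma_n$ of permutations of $[n]$ was raised by Frankl and Deza \cite{DeF}. Here a family is $t$-intersecting if every two of its members agree on at least $t$ points. For $0\le k\le (n-t)/2$, the natural candidates are
\begin{align*}
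\aaa_k&:=\big\{\sigma\in\Sigma_n:\ \sigma \text{ fixes at least } t+k \text{ points of } [t+2k]\big\}
\end{align*}
and the other members of $\aaaa_k:=\{\alpha\aaa_k\beta:\alpha,\beta\in\Sigma_n\}$. Frankl and Deza conjectured that $|\aaa_0|=(n-t)!$ is the maximum for $n\ge n_0(t)$. Ellis, Friedgut and Pilpel \cite{EFP} proved this using representation theory, and Ellis \cite{Ell} obtained the sharp stability result in the same range. It was further conjectured in \cite{EFP} that for all $n$ and $t$ every extremal family lies in some $\aaaa_k$. The range in which $\aaa_0$ is known to be extremal was then enlarged by Ellis and Lifshitz \cite{EL}, by Kupavskii and Zakharov \cite{KuZa}, and by Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS}, who reached $t\le cn$ for a small constant $c$. The following theorem of Kupavskii \cite{Kup} goes beyond the range in which $\aaa_0$ is extremal.

\begin{thm}\label{thmmain}
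Fix $\eta>0$. Let $n,t$ be positive integers with $n>(1+\eta)t$ and $n\ge n_0(\eta)$, and let $\ff\subset\Sigma_n$ be $t$-intersecting. Then $|\ff|\le\max_k|\aaa_k|$. Moreover, if no family in $\bigcup_k\aaaa_k$ contains $\ff$, then
$$|\ff|\le\Big(1-\frac1e+o(1)\Big)\max_k|\aaa_k|.$$
\end{thm}

Saengrungkongka \cite{Sae} extended this to $t<n-n^{5/7+\epsilon}$, and Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} to all $t$, for $n$ large. The proofs in \cite{Kup,Sae,KKLS} all rest on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{Alw}. Each builds an approximation of the family in several rounds, analyses it by peeling, and refers to \cite{KuZa} or \cite{KLMS} when $t$ is small. For $n\ge400t$, Wen and Lv \cite{WL} obtained exact stability results, also by spread approximation and peeling.

In this paper we prove Theorem~\ref{thmmain} by direct counting. The only facts we quote are Bonferroni's inequality and the asymptotic number of derangements. Since small $t$ needs no separate treatment, this also gives an elementary proof of the Frankl--Deza conjecture. We do not address the wider ranges of \cite{Sae,KKLS}.

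Several ingredients come from earlier work. The greedy removal of structured pieces is the basic step of the spread approximation method \cite{KuZa}. Passing to a restriction on which the density cannot be increased much further is standard in the study of global families \cite{KLMS}. Restrictions on which it can grow only by a factor close to $1$ were used by Ellis and Lifshitz \cite{EL}, who found disjoint permutations in them by algebraic means. Counting relative to two sets $A,B$, and recognizing the extremal family from $A\cup B$, are ideas from \cite{Kup}. So is the form of the final derangement count, which for $k=0$ goes back to \cite{Ell}. The bound on minimal sets in Section~\ref{secstruct} is a branching argument of the classical Erd\H os--Rado type \cite{ER}. The simplification comes from two steps that are, to our knowledge, new: the moment argument in Lemma~\ref{lemcores}, and the summation over levels in Theorem~\ref{thmapprox}.

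\section{Proof of Theorem~\ref{thmmain}}
We identify a permutation $\sigma$ with its graph $\{(i,\sigma(i)):i\in[n]\}\subset[n]^2$, so that agreements become common elements. A {\it partial permutation} is a subset of $[n]^2$ with at most one element in each row and each column. A partial permutation $Y$ lies in exactly $(n-|Y|)!$ permutations. For families $\g,\s$ and a set $Y$, put
$$\g[Y]:=\{G\in\g: Y\subset G\},\qquad \g[\s]:=\bigcup_{Y\in\s}\g[Y].$$
Throughout, $\ff\subset\Sigma_n$ is $t$-intersecting, $n$ is large in terms of $\eta$, and
$$m:=n-t>\frac{\eta n}{1+\eta},\qquad \rho:=1.1,\qquad K:=\lfloor\log\log n\rfloor.$$
Asymptotic notation refers to $n\to\infty$ with $\eta$ fixed, and is uniform in everything else. We use the value of $K$ only through $K\to\infty$ and $K^K=n^{o(1)}$.

\subsection{Sketch of the proof}
A core of a family is a partial permutation on which the family is densest, where each element beyond the first $t$ is penalized by a factor $\rho$. The penalized density is the weight of the family. As $\rho$ is close to $1$, a random permutation from the family that contains the core behaves roughly like a uniform one on sets of at most three further elements. The first three moments then show that small cores of subfamilies of $\ff$ are $t$-intersecting.

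Next, we remove from $\ff$ all permutations containing a core, and repeat. The permutations removed while the weight is about $\rho^{-q}$ number at most $\rho^{-q}e^{o(q)}m!$. Summing over $q$, we see that a $t$-intersecting family of cores of size at most $t+K$ covers all but $o(m!)$ members of $\ff$.

Finally, if $\ff$ is large, such small cores force it to lie almost entirely in one member of some $\aaaa_k$. Any permutation of $\ff$ outside that member then excludes about a $1/e$ fraction of it.

\subsection{Preliminaries}
The geometric mean of the $j$ largest factors of $m!$ is at least $(m!)^{1/m}\ge m/e$. Hence
\begin{equation}\label{eqfac}
(m-j)!\le (e/m)^j\,m!\qquad\text{for } 0\le j\le m.
\end{equation}
For a non-empty $\g\subset\Sigma_n$, define its {\it weight} by
$$w(\g):=\max_Y\ \rho^{t-|Y|}\,\frac{|\g[Y]|}{(n-|Y|)!},$$
where $Y$ ranges over partial permutations with $|Y|\ge t$. Any $Y$ attaining the maximum is a {\it core} of $\g$. The weight is positive and does not increase when we pass to a subfamily. If $Y$ is a core, then $\g[Y]\ne\emptyset$ and
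\begin{equation}\label{eqcore}
w(\g)\le\rho^{t-|Y|}\le 1.
\end{equation}
A partial permutation $Z$ of size $t+i$, $i\ge0$, satisfies $|\g[Z]|\le w(\g)\rho^i(m-i)!$. Since $e\rho<3\le m$, it follows from \eqref{eqfac} that, for $j\ge 0$,
\begin{equation}\label{eqdeg}
|\g[Z]|\le w(\g)\,(3/m)^j\,m!\qquad\text{for all } Z\subset[n]^2 \text{ with } |Z|\ge t+j.
\end{equation}

We shall count the members of a $t$-intersecting family using two of them. Given sets $A,B$, say that a set has {\it type $j$} if it is obtained from $A\cap B$ by deleting $j$ elements, and then adding $j$ elements of $A\setminus B$ and $j$ elements of $B\setminus A$.

\begin{obs}\label{obstype}
Let $\s$ be a non-empty $t$-intersecting family of partial permutations of size at most $t+q$, and choose $A,B\in\s$, possibly equal, with $|A\cap B|$ smallest. Then every member of $\s$ contains a set of some type $j\le q$. There are at most $\binom nj\binom qj^2$ sets of type $j$, and each has size $|A\cap B|+j\ge t+j$.
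\end{obs}
\begin{proof}
Let $C\in\s$ miss exactly $j$ elements of $A\cap B$. As $|C\cap A|\ge|A\cap B|$, the set $C$ has at least $j$ elements in $A\setminus B$, and the same holds for $B\setminus A$. The rest follows from $t\le|A\cap B|\le n$ and $|A\setminus B|,|B\setminus A|\le q$.
\end{proof}

\begin{cor}\label{corcount}
There is $c=c(\eta)>0$ such that, for $\s$ as in Observation~\ref{obstype}, every non-empty $\g\subset\Sigma_n[\s]$ satisfies $|\g|\le w(\g)\exp(cq^{2/3})\,m!$.
\end{cor}
\begin{proof}
Put $x=(3nq^2/m)^{1/3}=O(q^{2/3})$. By Observation~\ref{obstype} and \eqref{eqdeg},
\[
\frac{|\g|}{w(\g)\,m!}\le\sum_{j=0}^q\binom nj\binom qj^2\Big(\frac3m\Big)^j\le\sum_{j\ge0}\Big(\frac{x^j}{j!}\Big)^3\le e^{3x}.\qedhere
\]
\end{proof}

\subsection{Small cores are $t$-intersecting}
The next lemma takes the place of the spread lemma.

\begin{lem}\label{lemcores}
Let $Y_1,Y_2$ be cores of non-empty families $\g_1,\g_2\subset\ff$, respectively. If $|Y_1|,|Y_2|\le t+n^{3/4}$, then $|Y_1\cap Y_2|\ge t$.
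\end{lem}
\begin{proof}
Choose $\sigma_i\in\g_i[Y_i]$, $i=1,2$, uniformly and independently. Put $R_i=\sigma_i\setminus Y_i$ and $p_i(S)=\Pr[S\subset R_i]$. Let $|S|=j\le3$. If $p_i(S)>0$, then $Y_i\cup S$ is a partial permutation of size $|Y_i|+j$, and the definition of a core gives
$$p_i(S)=\frac{|\g_i[Y_i\cup S]|}{|\g_i[Y_i]|}\le\rho^j\,\frac{(n-|Y_i|-j)!}{(n-|Y_i|)!}.$$
Thus, with $a:=\rho/(m-n^{3/4}-2)=(\rho+o(1))/m$, we have for $j\le 3$
\begin{equation}\label{eqp}
\max_{|S|=j}p_i(S)\le a^j,\qquad \sum_{|S|=j}p_i(S)=\binom{n-|Y_i|}{j}=(1+o(1))\frac{m^j}{j!}.
\end{equation}

Put $I=Y_1\cap Y_2$, $X=|R_1\cap R_2|$ and $X'=|R_1\cap Y_2|+|R_2\cap Y_1|$. Then
\begin{equation}\label{eqint}
t\le|\sigma_1\cap\sigma_2|=|I|+X+X',
\end{equation}
so it suffices to show that $X=X'=0$ with positive probability. By \eqref{eqp}, $\E X\le an$ and $\E X'\le a(|Y_1\setminus I|+|Y_2\setminus I|)\le2an$. Taking expectations in \eqref{eqint}, we get $|I|\ge t-3an=t-O(1)$. This implies $|Y_i\setminus I|=O(n^{3/4})$, and so in fact $\E X'=o(1)$.

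Both $R_1$ and $R_2$ lie in the set $Q\subset [n]^2$ of elements that share no row or column with an element of $I$, and $|Q|=(n-|I|)^2=(1+o(1))m^2$. Consider
$$b_j:=\E\binom Xj=\sum_{S\in\binom Qj}p_1(S)p_2(S).$$
By \eqref{eqp}, $b_1\le\rho+o(1)$ and $b_3\le\rho^3/6+o(1)$. To bound $b_2$ from below, sum the inequality $(a^2-p_1(S))(a^2-p_2(S))\ge0$ over $S\in\binom Q2$. This gives
$$b_2\ge a^2\sum_{S\in\binom Q2}\big(p_1(S)+p_2(S)\big)-a^4\binom{|Q|}2=\rho^2-\frac{\rho^4}2+o(1).$$
Bonferroni's inequality now yields
$$\Pr[X=0]\ge1-b_1+b_2-b_3\ge1-\rho+\rho^2-\frac{\rho^4}2-\frac{\rho^3}6-o(1)=0.156\ldots-o(1).$$
As $\Pr[X'>0]\le\E X'=o(1)$, the lemma follows.
\end{proof}

\subsection{The approximation}
We now cover almost all of $\ff$ by cores with very few elements beyond $t$.

\begin{thm}\label{thmapprox}
There is a $t$-intersecting family $\s$ of partial permutations of size at most $t+K$ such that $|\ff\setminus\ff[\s]|=o(m!)$.
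\end{thm}
\begin{proof}
Put $\g_1=\ff$. As long as $\g_i\ne\emptyset$, choose a core $Y_i$ of $\g_i$ and put $\g_{i+1}=\g_i\setminus\g_i[Y_i]$. Each step removes a permutation, so the procedure exhausts $\ff$. The {\it level} of step $i$ is the integer $q\ge0$ with
$$\rho^{-q-1}<w(\g_i)\le\rho^{-q}.$$
Let $\s_q$ be the family of cores chosen at steps of level $q$, and let $\ff_q$ be the family of permutations removed at these steps. By \eqref{eqcore}, the members of $\s_q$ have size at most $t+q$. By Lemma~\ref{lemcores}, the union of the families $\s_q$ with $q\le n^{3/4}$ is $t$-intersecting. We claim that, for every $q$,
\begin{equation}\label{eqlevel}
|\ff_q|\le\rho^{-q}\exp(cq^{8/9})\,m!.
\end{equation}
We may assume $\ff_q\ne\emptyset$. If $i$ is the first step of level $q$, then $\ff_q\subset\g_i$, and therefore $w(\ff_q)\le\rho^{-q}$. For $q\le n^{3/4}$, the claim follows from Corollary~\ref{corcount} applied to $\ff_q\subset\Sigma_n[\s_q]$. For $q>n^{3/4}$, we let $\ff_q$ itself play the role of $\s$ in the corollary. It is $t$-intersecting, its members have size $t+m$, and $m^{2/3}\le q^{8/9}$, so the claim follows again.

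Take $\s=\s_0\cup\dots\cup\s_K$. The series $\sum_q\rho^{-q}\exp(cq^{8/9})$ converges and $K\to\infty$, so \eqref{eqlevel} gives $|\ff\setminus\ff[\s]|\le\sum_{q>K}|\ff_q|=o(m!)$.
\end{proof}

\subsection{The structure of the approximation}\label{secstruct}
We use the following observation twice.

\begin{obs}\label{obsD}
Let $0\le k\le K$, $|U|=t+2k$, and let $D\subset U$ with $|D|\le K+1$. Then at most $(K+1)n^{k-1}$ sets in $\binom U{t+k}$ fail to contain $D$.
\end{obs}
\begin{proof}
The complement in $U$ of such a set is a $k$-element set meeting $D$, and $|U|\le n$.
\end{proof}

\begin{lem}\label{lemstruct}
Let $\s$ be a $t$-intersecting family of partial permutations of size at most $t+K$, and assume that $|\Sigma_n[\s]|\ge m!/3$. Then there are $k\le K$ and a partial permutation $U$ of size $t+2k$ such that $|Y\cap U|\ge t+k$ for all $Y\in\s$.
\end{lem}
\begin{proof}
Among the $t$-intersecting families of partial permutations of size at most $t+K$, take an inclusion-maximal one $\T\supset\s$. Let $\bb$ consist of the inclusion-minimal members of $\T$, and let $\bb_k$ consist of those of size $t+k$.

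First we show, by downward induction on $|Z|$, that
\begin{equation}\label{eqbranch}
|\bb[Z]|\le(2K)^{t+K-|Z|}\qquad\text{whenever } t\le|Z|\le t+K.
\end{equation}
If $Z$ is not a proper subset of a member of $\bb$, then $|\bb[Z]|\le1$. This covers the case $|Z|=t+K$. Suppose that $Z\subsetneq C\in\bb$. Then $Z$ is a partial permutation outside $\T$, so by maximality some $T\in\T$ has $|T\cap Z|<t$. Hence every member of $\bb[Z]$ contains an element of $T\setminus Z$. Also $|T\cap Z|\ge|T\cap C|-|C\setminus Z|\ge t-K$, and thus $|T\setminus Z|\le2K$. Applying the induction hypothesis to the sets $Z\cup\{x\}$, $x\in T\setminus Z$, we obtain \eqref{eqbranch}.

Next we find $U$. Since $\Sigma_n[\s]\subset\Sigma_n[\bb]$, inequality \eqref{eqfac} gives $\sum_{k=0}^K|\bb_k|(e/m)^k\ge1/3$. Therefore, for some $k\le K$,
$$|\bb_k|\ge\frac{(m/e)^k}{3(K+1)}\ge2n^{k-1/2}.$$
Apply Observation~\ref{obstype} to $\bb_k$ with $q=k$, obtaining $A,B\in\bb_k$, and put $U=A\cup B$. By \eqref{eqbranch}, the number of members of $\bb_k$ that contain a set of type less than $k$ is at most
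$$\sum_{0\le j<k}\binom nj\binom kj^2(2K)^K\le(8K)^Kn^{k-1}<n^{k-1/2}.$$
So more than $n^{k-1/2}$ members of $\bb_k$ contain a set of type $k$. A set of type $k$ lies in $U$ and has size $|A\cap B|+k$. It follows that $|A\cap B|=t$, that $|U|=t+2k$, and that all these members are subsets of $U$.

As $n^{k-1/2}>(K+1)n^{k-1}$, Observation~\ref{obsD} shows that for each $D\subset U$ with $|D|\le K+1$ there is $C\in\bb_k$ with $D\subset C\subset U$. Taking $|D|=2$, we see that $U$ is a partial permutation. Now suppose that some $Y\in\s$ has $|Y\cap U|<t+k$, and take $D\subset U\setminus Y$ of size $k+1$. The corresponding $C$ satisfies $|C\cap Y|\le|C\setminus D|=t-1$, which is impossible because $C,Y\in\T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
It is enough to prove the second assertion, since it implies the first for large $n$. Let $M=\max_k|\aaa_k|\ge|\aaa_0|=m!$, and assume that no family in $\bigcup_k\aaaa_k$ contains $\ff$. We may also assume that $|\ff|\ge m!/2$, as $1/2<1-1/e$. Then the family $\s$ from Theorem~\ref{thmapprox} satisfies the hypothesis of Lemma~\ref{lemstruct}. With $k$ and $U$ as in that lemma, put
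$$\aaa:=\{\tau\in\Sigma_n:|\tau\cap U|\ge t+k\}.$$
Since $U$ is a partial permutation of size $t+2k$, we have $\aaa\in\aaaa_k$. Moreover, $\ff[\s]\subset\aaa$, so $|\ff\setminus\aaa|=o(m!)$.

By assumption there is $\sigma\in\ff\setminus\aaa$. Fix $D\subset U\setminus\sigma$ of size $k+1$. We bound $|\ff\cap\aaa|$ by summing $|\ff[C]|$ over $C\in\binom U{t+k}$. By Observation~\ref{obsD} and \eqref{eqfac}, the sets $C$ that do not contain $D$ contribute at most
$$(K+1)n^{k-1}(e/m)^k\,m!=o(m!).$$
If $D\subset C$, then $|C\cap\sigma|<t$, so every member of $\ff[C]$ meets $\sigma$ outside $C$. The permutations containing $C$ correspond to the bijections between the $m-k$ rows and the $m-k$ columns that $C$ does not use. Extend the part of $\sigma$ lying in these rows and columns to such a bijection $\pi$. The bijections disjoint from $\pi$ are counted by the derangements of $m-k$ points, so there are $(1/e+o(1))(m-k)!$ of them, and none gives a member of $\ff[C]$. Altogether,
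\begin{equation}\label{eqfinal}
|\ff|\le\Big(1-\frac1e+o(1)\Big)\binom{t+2k}{k}(m-k)!+o(m!).
\end{equation}

On the other hand, for each $C\in\binom U{t+k}$ at least $(m-k)!-k(m-k-1)!$ permutations $\tau$ satisfy $\tau\cap U=C$. Since $k\le K=o(m)$, this gives
$$M\ge|\aaa|\ge(1-o(1))\binom{t+2k}k(m-k)!.$$
Substituting this and $m!\le M$ into \eqref{eqfinal}, we conclude that $|\ff|\le(1-1/e+o(1))M$.\qed

\end{document}
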